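\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\crank}{\operatorname{crank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Conjugate Rank of an Involution in $\MCG(\Sigma_g)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\in\MCG(\Sigma_g)$ be an involution whose quotient surface has genus $h\ge1$. For $g\ge12$, we show that the least number of conjugates of $f$ generating $\MCG(\Sigma_g)$ is
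\[
\max\Bigl\{3,\Bigl\lceil\frac{g+1}{h}\Bigr\rceil\Bigr\}.
\]
This solves a problem of Lanier and Margalit for all involutions in genus at least twelve.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that the conjugates of an element $f$ generate a finitely generated group $G$. The \emph{conjugate rank} of $f$ is
\[
\crank(f)=\min\bigl\{n:G=\langle f_1,\ldots,f_n\rangle,\ \text{each $f_i$ conjugate to $f$}\bigr\}.
\]
We take $G$ to be the group $\MCG(\Sigma_g)$ of orientation-preserving mapping classes of the closed surface of genus $g\ge3$. Here a nonseparating Dehn twist has conjugate rank $2g+1$, by a theorem of Humphries \cite{Humphries}. Lanier and Margalit proved that every nontrivial periodic element other than a hyperelliptic involution is a normal generator \cite{LM}, and they asked how many of its conjugates are needed \cite[Problem~4.3]{Margalit}. Lanier showed that this number is universally bounded for elements of order at least three, but unbounded for involutions \cite{LanierThesis}. When the involutions may be chosen freely, three suffice for $g\ge8$ by Korkmaz \cite{Korkmaz} and for $g\ge6$ by Y{\i}ld{\i}z \cite{Yildiz}, while Guo and Sun proved that genus three requires four \cite{GuoSun}; see \cite{Survey} for the earlier history. These results leave open the conjugate rank of a prescribed involution, which we determine here.

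An involution $f$ is classified up to conjugacy by the genus $h$ of $\Sigma_g/f$. One has $0\le h\le(g+1)/2$, and $h=0$ is the hyperelliptic case.

\begin{theorem}\label{thm:main}
Let $f\in\MCG(\Sigma_g)$ be an involution of quotient genus $h\ge1$. If $g\ge12$, or if $g\ge4$ and $3h\le g$, then
\[
\crank(f)=\max\Bigl\{3,\Bigl\lceil\frac{g+1}{h}\Bigr\rceil\Bigr\}.
\]
\end{theorem}

\begin{remark}
The lower bound holds for every $g\ge3$. Our constructions leave out finitely many pairs $(g,h)$, all with $g\le11$, and we do not determine the conjugate rank for these. Some restriction is necessary, because the formula gives $3$ for $(g,h)=(3,2)$, which is too small by \cite{GuoSun}.
\end{remark}

\begin{corollary}
For $g\ge12$, three conjugates of $f$ can generate $\MCG(\Sigma_g)$ if and only if $3h>g$. For $g\ge4$, a bielliptic involution $(h=1)$ has conjugate rank $g+1$.
\end{corollary}

The lower bound follows the strategy of Guo and Sun \cite{GuoSun}: locate the involutions in a finite symplectic quotient, and then compare their fixed spaces in a suitable module. They use a $15$-dimensional complex module for $\Sp(6,\F_2)$. We use the $(2g+1)$-dimensional module of quadratic forms for $\Sp(2g,\F_2)$, which is available in every genus and which also underlies Humphries's lower bound. Most of the work lies in showing that this obstruction is sharp. We view $\Sigma_g$ as the double of a sphere with $g+1$ holes, so that involutions come from reflections of the sphere. We choose the reflections to produce the commutator subgroup of the mapping class group of the marked sphere, and we perturb one of them by two Dehn twists to obtain the rest of $\MCG(\Sigma_g)$.

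Three devices are borrowed. Generating a large rotation by two involutions and moving small elements around with it is the method of \cite{BF,Korkmaz}. Differences of twists are combined with perfectness as in \cite{HK,LM}. The root of a half twist in Lemma~\ref{lem:middle} is modeled on the roots of Dehn twists in \cite{MS,MR}. Section~2 collects the background and Section~3 gives the obstruction. Section~4 proves a generation criterion, which Section~5 applies to finish the proof.

\section{Topological and finite-group input}

Throughout, $g\ge3$ and $N=g+1$. We quote the following from \cite[Chapters~3--6]{FM}. The group $\MCG(\Sigma_g)$ is perfect, is generated by the twists about the $3g-1$ Lickorish curves, and maps onto $\Sp(2g,\F_2)$ by its action on $H_1(\Sigma_g;\F_2)$. If curves $a,b$ meet once, then
\begin{equation}\label{eq:twist}
T_aT_b(a)=b,\qquad T_b(a)=T_a^{-1}(b).
\end{equation}
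By Nielsen's theorems, an involution is represented by a homeomorphism of order two, and involutions of the same quotient genus $h$ are conjugate \cite[Chapter~7]{FM}, \cite{Nielsen}. The number of fixed points is $2(N-2h)$.

There are three further ingredients. The first concerns braids. Let $S$ be a sphere with $N$ marked points, let $M^\pm$ be its extended mapping class group, and let $M$ be the orientation-preserving subgroup. An \emph{arc} is embedded, joins two distinct marked points, and meets no others. Write $\sigma_\alpha$ for the half twist about an arc $\alpha$. Conjugation by $\phi\in M^\pm$ sends $\sigma_\alpha$ to $\sigma_{\phi(\alpha)}^{\pm1}$, with the minus sign when $\phi$ reverses orientation. Two arcs are \emph{adjacent} if their intersection is one common endpoint. In that case
\begin{equation}\label{eq:half}
\sigma_\alpha\sigma_\beta(\alpha)=\beta,\qquad \sigma_\beta(\alpha)=\sigma_\alpha^{-1}(\beta).
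\end{equation}
Trees and paths will be embedded in $S$, with arcs as edges. For a disc $\Delta$, let $B(\Delta)\le M$ be the image of its braid group. For a tree $Y$, let $B(Y)$ be this group for a regular neighborhood of $Y$. It is generated by the half twists about the edges of $Y$ \cite{Sergiescu}, and these are conjugate in $B(Y)$. If $Y$ contains all marked points, then $B(Y)=M$.

A \emph{reflection of type $h$} is a homeomorphism of $S$ that is conjugate to the reflection in a great circle, exchanges $h$ pairs of marked points, and fixes the other $N-2h$. Suppose that $\iota$ has type $0$ and that $e_1,\ldots,e_h$ are disjoint arcs on its mirror. Then
\begin{equation}\label{eq:reflections}
\sigma_{e_1}\cdots\sigma_{e_h}\iota\qquad\text{and}\qquad\iota\sigma_{e_1}\cdots\sigma_{e_h}
\end{equation}
are represented by reflections of type $h$. These arise by conjugating $\iota$ with quarter turns of small discs around the $e_i$.

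The second ingredient is doubling. Replace each marked point of $S$ by a boundary circle to obtain a planar surface $P$, and regard $\Sigma_g$ as the double of $P$. Define a homomorphism
\[
D:M^\pm\longrightarrow\MCG(\Sigma_g)
\]
by doubling a homeomorphism and, if it reverses orientation, also exchanging the two copies of $P$. A marked point $p$ gives a curve $a_p$ in $\Sigma_g$, and an arc $\gamma$ doubles to a curve $b_\gamma$. The curve $a_p$ meets $b_\gamma$ once if $p$ is an endpoint of $\gamma$, and misses it otherwise. Arcs with disjoint interiors give disjoint curves. The class $D(\phi)$ sends $a_p$ to $a_{\phi(p)}$ and $b_\gamma$ to $b_{\phi(\gamma)}$.

\begin{lemma}\label{lem:double}
If $\rho$ is a reflection of type $h$, then $D(\rho)$ is an involution of quotient genus $h$. If $\rho$ is a half-turn whose axis passes through two marked points, then $D(\rho)$ is an involution of quotient genus $N/2$.
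\end{lemma}

\begin{proof}
In the first case $D(\rho)$ exchanges the interiors of the two copies of $P$. It has two fixed points on each of the $N-2h$ invariant curves $a_p$, and no others. In the second case it has no fixed points.
\end{proof}

The last ingredient is the elementary case of Scott's fixed-space inequality \cite{Scott}.

\begin{lemma}\label{lem:fixed}
Let $U$ be a finite-dimensional module, over any field, for a group $G=\langle x_1,\ldots,x_n\rangle$. If $U^G=0$, then
\[
\sum_{i=1}^n\codim_UU^{x_i}\ge\dim U.
\]
\end{lemma}

\begin{proof}
The subspaces $U^{x_i}$ intersect in $U^G=0$.
\end{proof}

\section{The mod-$2$ obstruction}

Put $H=H_1(\Sigma_g;\F_2)$. A \emph{quadratic form} will mean a function $q:H\to\F_2$ with $q(x+y)=q(x)+q(y)+\langle x,y\rangle$. The quadratic forms and the linear forms together make up a vector space $U$ of dimension $2g+1$, on which $\Sp(2g,\F_2)$ acts. For an involution $f$ of quotient genus $h$, set
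\[
d(f)=\begin{cases}h,&2h<N,\\ h-1,&2h=N.\end{cases}
\]

\begin{lemma}\label{lem:codim}
Every involution $f\in\MCG(\Sigma_g)$ satisfies $\codim_UU^f=2d(f)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:double}, we may take $f=D(\rho)$ with $\rho$ a reflection of type $h$. Let $L_a$ be the span of the classes $[a_p]$. Let $L_b$ be the image of the doubling map $H_1(P,\partial P;\F_2)\to H$. Label the marked points $0,\ldots,g$, and choose arcs $\gamma_i$ from $i$ to $0$ with disjoint interiors. The classes $[a_i],[b_{\gamma_i}]$ for $1\le i\le g$ form a symplectic basis. Hence $H=L_a\oplus L_b$ is a sum of two $f$-invariant Lagrangians. It follows that $f$ fixes the quadratic form
\[
q(x+y)=\langle x,y\rangle\qquad(x\in L_a,\ y\in L_b).
\]
So the codimension of $U^f$ equals the rank of $f-1$ on $H$.

Taking endpoints identifies $L_b$ with the even-weight vectors in $\F_2^N$, on which $f$ acts by permuting the marked points. If $\rho$ fixes a marked point, then $(f-1)L_b$ is spanned by the $h$ independent vectors $p+\rho(p)$. Otherwise it consists of the sums of an even number of these vectors. Thus $f-1$ has rank $d(f)$ on $L_b$. It has the same rank on the dual module $L_a$.
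\end{proof}

\begin{lemma}\label{lem:obstruction}
If involutions $f_1,\ldots,f_n$ generate $\MCG(\Sigma_g)$, then
\[
d(f_1)+\cdots+d(f_n)\ge g+1.
\]
\end{lemma}

\begin{proof}
The group $\Sp(2g,\F_2)$ fixes no nonzero linear form. It also fixes no quadratic form $q$. Indeed, $q$ vanishes on some $v\ne0$, and the transvection along $v$ changes $q$ to $q+\langle\,\cdot\,,v\rangle$. The images of the $f_i$ generate $\Sp(2g,\F_2)$, so Lemmas~\ref{lem:fixed} and~\ref{lem:codim} give $\sum2d(f_i)\ge2g+1$.
\end{proof}

For $g=3$ one always has $d(f)\le1$, so Lemma~\ref{lem:obstruction} contains the lower bound of \cite{GuoSun}.

\section{A generation criterion}

From now on $N\ge5$, and we omit $D$ from the notation. Thus a subgroup of $\MCG(\Sigma_g)$ is said to contain $\phi\in M^\pm$ when it contains $D(\phi)$. A prime on a group denotes its commutator subgroup. We repeatedly use the fact that
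\begin{equation}\label{eq:cyclic}
\langle K,s\rangle'\le K\qquad\text{whenever $s$ normalizes $K$}.
\end{equation}

For an oriented arc $\gamma$ with initial point $p$, put
\[
X_\gamma=T_{b_\gamma}T_{a_p}.
\]
This class is supported in the double of a neighborhood of $\gamma$. Call a pair $(\gamma,\gamma')$ of oriented arcs \emph{admissible} if at least two marked points lie off $\gamma\cup\gamma'$, and if the arcs either are disjoint or meet only in a common terminal point.

\begin{lemma}\label{lem:criterion}
Let $(\gamma,\gamma')$ be admissible and let $\phi\in M$. Then $M'$ and $X_\gamma X_{\gamma'}^{-1}\phi$ generate $\MCG(\Sigma_g)$.
\end{lemma}

\begin{proof}
Put $u=X_\gamma X_{\gamma'}^{-1}$ and $K=\langle M',u\phi\rangle$. Choose an arc disjoint from $\gamma\cup\gamma'$, with half twist $\sigma$. Since $M=\langle M',\sigma\rangle$, we have $K=\langle M',u\sigma^k\rangle$ for some $k$. As $\sigma$ commutes with $u$, it normalizes $K$, and $\langle K,\sigma\rangle$ is the group $\Gamma=\langle M,u\rangle$. By \eqref{eq:cyclic} and perfectness, it is enough to prove that $\Gamma=\MCG(\Sigma_g)$.

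We first note that
\begin{equation}\label{eq:V}
X_\eta X_{\eta'}^{-1}\in\Gamma\quad\text{whenever $\eta,\eta'$ meet only in a common terminal point.}
\end{equation}
If $(\gamma,\gamma')$ is of this kind, conjugate $u$ by $M$. If $\gamma$ and $\gamma'$ are disjoint, take $\eta''$ disjoint from $\eta\cup\eta'$. Then $X_\eta X_{\eta''}^{-1}$ and $X_{\eta'}X_{\eta''}^{-1}$ are both $M$-conjugate to $u$, and \eqref{eq:V} follows.

Now take any arc $\beta$ and any marked point off $\beta$. Label the marked points so that $\beta$ runs from $1$ to $0$ and the chosen point is $2$. Complete $\beta$ to a tree by adding arcs $\beta'$ from $2$ to $0$, $\delta$ from $0$ to $3$, and $\delta'$ from $4$ to $3$. Write $A_i=T_{a_i}$, $b=b_\beta$ and $b'=b_{\beta'}$, and use a bar to reverse an arc. By \eqref{eq:V}, the group $\Gamma$ contains
\[
w=X_\beta X_{\beta'}^{-1}=T_bA_1A_2^{-1}T_{b'}^{-1},
\qquad
v=X_\delta X_{\delta'}^{-1}=X_{\delta'}^{-1}T_{b_\delta}A_0.
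\]
The element $w$ commutes with $X_{\delta'}$ and with $T_{b_\delta}$. Therefore
\begin{equation}\label{eq:comm}
A_0^{-1}T_{w(a_0)}=v^{-1}wvw^{-1}\in\Gamma.
\end{equation}
Put $c=A_2^{-1}(b')$. By \eqref{eq:twist},
\[
c=X_{\beta'}(a_2),\qquad a_0=X_{\bar\beta}(b),\qquad
w(a_0)=T_bA_1A_2^{-1}A_0(b')=X_{\bar\beta}(c).
\]
Choose an arc $\eta$ from $3$ to $1$ that meets $\beta\cup\beta'$ only at $1$. Then $X_\eta$ fixes $b$, $b'$ and $a_2$, and hence fixes $c$. Also $X_{\bar\delta}$ fixes $b$ and $a_2$. So the following two elements, which lie in $\Gamma$ by \eqref{eq:V}, act as shown:
\[
X_{\bar\beta}X_\eta^{-1}:(b,c)\mapsto(a_0,w(a_0)),
\qquad
X_{\beta'}X_{\bar\delta}^{-1}:(b,a_2)\mapsto(b,c).
\]
Conjugating \eqref{eq:comm} back by these elements gives $T_b^{-1}A_2\in\Gamma$. The two twists commute, so $T_bA_2^{-1}\in\Gamma$.

Let $\mathcal C$ be the set of all curves $a_p$ and $b_\beta$. Since $\beta$ and the point off it were arbitrary, $\Gamma$ contains
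\[
K_0=\langle T_xA_0^{-1}:x\in\mathcal C\rangle.
\]
Given $x\in\mathcal C$, choose $a_j$ disjoint from $x$. Conjugating $T_xA_0^{-1}$ by $A_0^{\pm1}$ has the same effect as conjugating it by $(A_0A_j^{-1})^{\pm1}\in K_0$. Thus $A_0$ normalizes $K_0$.

Finally, $\mathcal C$ contains a Lickorish system. Take $a_1,\ldots,a_g$, the doubles of a fan of arcs from $1,\ldots,g$ to $0$, and the doubles of the $g-1$ arcs that complete consecutive arcs of the fan to triangles. Hence $\langle K_0,A_0\rangle=\MCG(\Sigma_g)$. By \eqref{eq:cyclic} and perfectness, $K_0=\MCG(\Sigma_g)$.
\end{proof}

If $\rho$ is a reflection and $(\gamma,\rho(\gamma))$ is admissible, we write
\[
\rho^\gamma=X_\gamma\rho X_\gamma^{-1}=X_\gamma X_{\rho(\gamma)}^{-1}\,\rho.
\]
This involution is conjugate to $\rho$. By Lemma~\ref{lem:criterion}, a subgroup containing $M'$, a reflection, and some $\rho^\gamma$ is all of $\MCG(\Sigma_g)$.

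It remains to find ways of producing $M'$. Fix a subgroup $G\le\MCG(\Sigma_g)$. Call a tree or disc $Y$ \emph{full} if $G$ contains $B(Y)'$. For arcs, write $\alpha\sim\beta$ if $\sigma_\alpha\sigma_\beta^{-1}\in G$. This equivalence relation is preserved by the elements of $M$ lying in $G$. Fullness is preserved by the elements of $M^\pm$ lying in $G$, and any two edges of a full tree are equivalent.

\begin{lemma}\label{lem:full}
The following hold.
\begin{enumerate}
\item Suppose that $Y_1,\ldots,Y_k$ are full and contain a common arc. If the groups $B(Y_i)$ generate $B(Y)$, then $Y$ is full.
\item A path with at least four edges, all equivalent, is full.
\item Let $\alpha,\beta$ be adjacent. Suppose that $G$ contains $\sigma_\alpha^{\pm1}z$ and $\sigma_\beta^{\pm1}z'$, for some choice of signs, where $z,z'$ commute with each other and with both half twists. Then $\alpha\cup\beta$ is full.
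\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply \eqref{eq:cyclic} to the group generated by the $B(Y_i)'$ and to the half twist about the common arc.

For (2), let $\sigma_1,\sigma_2,\ldots$ be the successive half twists, and let $K\le G$ be generated by the $\sigma_i\sigma_1^{-1}$. The element $\sigma_1$ commutes with these generators for $i\ge3$. On $\sigma_2\sigma_1^{-1}$, conjugation by $\sigma_1^{\pm1}$ agrees with conjugation by $(\sigma_1\sigma_4^{-1})^{\pm1}\in K$. So $\sigma_1$ normalizes $K$, and \eqref{eq:cyclic} applies.

For (3), the factors $z,z'$ cancel from the commutator of any two words in the given elements.
\end{proof}

\section{The generating sets}

Fix $1\le h\le N/2$, and let $F=N-2h$ be the number of marked points fixed by a reflection of type $h$. The three constructions below correspond to large, intermediate and small values of $F$. In each proof, $G$ is the group generated by all the involutions chosen in that proof.

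\begin{lemma}\label{lem:large}
If $N\ge5$ and $F>h$, then $\MCG(\Sigma_g)$ is generated by $n=\lceil N/h\rceil$ involutions of quotient genus $h$.
\end{lemma}

\begin{proof}
Let $\iota$ be a reflection of type $0$, and let $\sigma_1,\ldots,\sigma_{N-1}$ be the half twists along a path on its mirror. If $h=1$, take $f_i=\sigma_i\iota$ for $i<N$, and take $f_N=\rho^\gamma$ with $\rho$ of type $1$. Since $f_if_j=\sigma_i\sigma_j^{-1}$ for $i,j<N$, Lemma~\ref{lem:full}(2) gives $M'\le G$. Lemma~\ref{lem:criterion} finishes this case.

Assume that $h\ge2$. Note that $N\ge3h+1$ and $n\ge4$.

\smallskip
\emph{Step 1: the first three involutions.}
Choose a tripod with three legs of length $h$. Denote their edges by $\alpha_i$, $\beta_i$ and $\varepsilon_i$, numbered outward from the center. In Steps 1 and 2, an arc and its half twist share one symbol, and parentheses denote the action on arcs.

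The arcs $\beta_1(\alpha_1)$ and $\alpha_1(\beta_1)$ pass on opposite sides of the center, so one of them misses the $\varepsilon$-leg. Name the first two legs so that this arc is
\[
\mu=\beta_1(\alpha_1).
\]
By the rotational symmetry of the tripod, $\varepsilon_1(\beta_1)$ misses the $\alpha$-leg. Put
\[
x=\alpha_h\cdots\alpha_1\varepsilon_1\cdots\varepsilon_h,
\qquad
y=\varepsilon_h\cdots\varepsilon_1\beta_1\cdots\beta_h.
\]
Each of $x,y$ sends every edge in its defining word, except the last, to the next one. Moreover, $x$ cyclically permutes the $2h+1$ arcs
\begin{equation}\label{eq:cycle}
\alpha_h,\ldots,\alpha_1,\varepsilon_1,\ldots,\varepsilon_h,x(\varepsilon_h).
\end{equation}

By \eqref{eq:reflections}, the braid $(\sigma_1\sigma_3\cdots\sigma_{2h-1})(\sigma_2\sigma_4\cdots\sigma_{2h})$ is a product of two reflections of type $h$. It is conjugate to $\sigma_1\sigma_2\cdots\sigma_{2h}$, and hence to $x$. We may therefore write $x=f_1f_2$ with $f_1,f_2$ reflections of type $h$. Since $F\ge h+1$, there is a reflection $f_3$ of type $h$ that exchanges the first two legs and fixes the third. Then $y=f_3x^{-1}f_3\in G$.

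\smallskip
\emph{Step 2: the tripod is full.}
We have $y(\alpha_1)=\mu$, and $y$ fixes $\alpha_i$ for $i\ge2$. Hence
\[
yxy^{-1}=\alpha_h\cdots\alpha_2\,(\beta_1\alpha_1\beta_1^{-1})\,\beta_1\varepsilon_1\cdots\varepsilon_{h-1}
=\beta_1x\varepsilon_h^{-1}.
\]
Also $x(\mu)=\beta_1$ by \eqref{eq:half}. Thus $x^{-1}yxy^{-1}=\mu\varepsilon_h^{-1}$, which gives
\begin{equation}\label{eq:first}
\mu\sim\varepsilon_h.
\end{equation}

Next, $x(\beta_1)=\varepsilon_1(\beta_1)$, and induction gives $x^j(\beta_1)=\varepsilon_j\cdots\varepsilon_1(\beta_1)$ for $j\le h$. Consequently
\[
x^h(\mu)=\varepsilon_{h-1}\cdots\varepsilon_1(\beta_1),\qquad x^h(\varepsilon_h)=\alpha_2.
\]
Applying $y^{h-1}x^h$ to \eqref{eq:first} now yields
\[
\nu\sim\alpha_2,\qquad\text{where }\nu=\beta_1\cdots\beta_{h-1}(\beta_h).
\]
The arc $\nu$ lies near the $\beta$-leg, so it misses $\alpha_2$ and $\varepsilon_h$. It also misses $\mu$, because $\beta_1^{-1}$ takes $\mu$ to $\alpha_1$ and takes $\nu$ into a neighborhood of $\beta_2\cup\cdots\cup\beta_h$. The arcs $\mu$ and $\alpha_2$ are adjacent, and both miss $\varepsilon_h$. Therefore
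\[
(\mu\varepsilon_h^{-1})(\alpha_2\nu^{-1})\in G
\]
takes $\mu$ to $\alpha_2$ and fixes $\varepsilon_h$. From \eqref{eq:first} we obtain $\varepsilon_h\sim\alpha_2=x^h(\varepsilon_h)$.

Since $h$ is prime to $2h+1$, all the arcs in \eqref{eq:cycle} are equivalent. By Lemma~\ref{lem:full}(2), the union of the $\alpha$-leg and the $\varepsilon$-leg is full. So is its image under $f_3$. By Lemma~\ref{lem:full}(1), the tripod is full.

\smallskip
\emph{Step 3: the remaining involutions.}
Suppose that $4\le i\le n$ and that we have a full tree with $(i-1)h+1$ vertices. Replace it by a path $Y$ with the same regular neighborhood. Put $j=h$ if $i<n$, and put $j=N-(n-1)h-1$ if $i=n$. In the latter case $0\le j\le h-1$.

Choose a tripod with legs of lengths $j,j,1$ as follows. The first and third legs form a subpath of $Y$. The second leg meets $Y$ only at the center and passes through $j$ new marked points. There is a reflection $\rho$ of type $h$ that exchanges the first two legs and fixes the third. To find it, draw such a symmetric tripod for a standard reflection and change coordinates. For $i<n$, set $f_i=\rho$.

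For $i=n$, the inequalities $j<h$ and $F\ge3$ leave an exchanged pair and a fixed marked point off the tripod. So there is an admissible pair $(\gamma,\rho(\gamma))$ disjoint from the tripod, and we set $f_n=\rho^\gamma$. Conjugation by $f_n$ agrees with conjugation by $\rho$ on the braid group of the tripod.

In both cases, conjugation by $f_i$ shows that the union of the second and third legs is full. By Lemma~\ref{lem:full}(1), we may add the second leg to $Y$ and keep it full. After the step $i=n$, the tree contains all $N$ marked points. Thus $M'\le G$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{lemma}\label{lem:middle}
If $N\ge13$ and $3\le F\le h$, then $\MCG(\Sigma_g)$ is generated by three involutions of quotient genus $h$.
\end{lemma}

\begin{proof}
Put $c=1$ if $F\ge4$, and put $c=2$ if $F=3$. Set
\[
k=h-c,\qquad m=2k+1,\qquad s=F+2c-3.
\]
Then $N=2+m+s$. We also have
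\begin{equation}\label{eq:room}
s+1\le h\le m,
\end{equation}
since $F=3$ forces $h\ge5$.

Identify $S$ with the Riemann sphere, with polar coordinates $(r,\theta)$, and put $\zeta=\exp(2\pi i/m)$. Mark the points $\pm1$ and the $m$ points $4\zeta^j$. In the disc $r>6$, mark $s$ further points, consisting of $c$ conjugate pairs and $F-3$ real points. Complex conjugation $\rho_2$ is then a reflection of type $k+c=h$.

Let $\lambda(r)$ equal $\pi$ for $r\le2$, equal $2\pi k/m$ for $3\le r\le5$, equal $0$ for $r\ge6$, and be linear on the two remaining intervals. Define $\rho_1$ on $r\le6$ by
\[
\rho_1(r,\theta)=(r,\lambda(r)-\theta).
\]
Extend it over $r\ge6$ by a reflection that exchanges $c-1$ pairs of marked points and fixes the rest. Then $\rho_1$ is a reflection of type $1+k+(c-1)=h$.

The disc $r>6$ contains an admissible pair $(\gamma,\rho_2(\gamma))$. If $c=1$, let $\gamma$ run from the marked point in its upper half to a real marked point. If $c=2$, let $\gamma$ join the two marked points in its upper half. Take
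\[
f_1=\rho_1,\qquad f_2=\rho_2^\gamma,\qquad x=f_1f_2.
\]
The element $x$ is the product of
\[
\tau(r,\theta)=(r,\theta+\lambda(r))
\]
and a class supported in the double of $r\ge6$. These two factors commute. The map $\tau^m$ is the identity on $3\le r\le5$, and it turns the disc $r\le2$ through the angle $m\pi-2\pi k=\pi$ relative to this annulus. Hence
\begin{equation}\label{eq:root}
x^m=\sigma_e^{\pm1}z,\qquad e=[-1,1],
\end{equation}
where $z$ is supported in the double of the disc $O=\{r\ge5\}$.

Choose a path $Y$ through all the marked points as follows. It begins with a path $Y_O\subset O$ through the $s$ outer points. It continues to $-1$, follows $e$ and $e'=[1,4]$, and then runs along the circle $r=4$ through $4\zeta,\ldots,4\zeta^{m-1}$. By \eqref{eq:room}, there is a reflection $f_3$ of type $h$ that reverses the initial subpath on $2s+3$ vertices. The middle vertex of this subpath is $1$. Thus $f_3$ takes $e$ to $e'$ and takes $Y_O$ to the subpath through $4\zeta,\ldots,4\zeta^s$.

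The disc $O$ is isotopic to a thin neighborhood of $Y_O$, and the three paths $Y_O$, $f_3(Y_O)$ and $e\cup e'$ are pairwise disjoint. Apply Lemma~\ref{lem:full}(3) to \eqref{eq:root} and its conjugate by $f_3$. It follows that $e\cup e'$ is full.

For $j\in\Z/m$, let $\Delta_j$ be a regular neighborhood of the union of the disc $r\le2$ and the radial segment to $4\zeta^j$. We have just shown that $\Delta_0$ is full. Conjugation by $x$ acts on $B(\Delta_j)$ as conjugation by $\tau$. The disc $\tau(\Delta_j)$ is isotopic to $\Delta_{j+k}$, because there are no marked points in $2\le r<4$. Since $k$ is prime to $m$, every $\Delta_j$ is full. These discs all contain $e$, and their braid groups generate the braid group of $r\le5$. By Lemma~\ref{lem:full}(1), the disc $r\le5$ is full.

In particular, the part of $Y$ from $-1$ onward is full. Applying $f_3$ to its subpath from $-1$ to $4\zeta^s$ shows that the part of $Y$ ending at $4$ is full. The two parts share $e$, so $Y$ is full. Hence $M'\le G$, and Lemma~\ref{lem:criterion} applies.
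\end{proof}

\begin{lemma}\label{lem:small}
If $N\ge13$ and $F\le2$, then $\MCG(\Sigma_g)$ is generated by three involutions of quotient genus $h$.
\end{lemma}

\begin{proof}
Space the marked points evenly on the equator and label them by $\Z/N$. Let $e_i$ be the equatorial arc from $i$ to $i+1$, with half twist $\sigma_i$. Let $f_1,f_2$ be isometries inducing $i\mapsto-i$ and $i\mapsto2-i$. We take them to be reflections if $F=1$ or $2$, and half-turns if $F=0$. By Lemma~\ref{lem:double}, both give involutions of quotient genus $h$. Their product $R=f_2f_1$ is the rotation $i\mapsto i+2$.

Let $\gamma$ be the arc $e_0$ oriented from $1$ to $0$, and set
\[
f_3=(X_\gamma\sigma_2)f_1(X_\gamma\sigma_2)^{-1}.
\]
Then $G$ contains
\[
w=f_3f_1=X_\gamma X_{f_1(\gamma)}^{-1}\,\sigma_2\,\sigma_{-3}^{\pm1}.
\]
Thus $w=\sigma_2z$ and $R^3wR^{-3}=\sigma_3^{\pm1}z'$, where $z$ and $z'$ are supported in the doubles of neighborhoods of the equatorial intervals $[-3,1]$ and $[5,9]$. Since $N\ge13$, the intervals $[-3,1]$, $[2,4]$ and $[5,9]$ are pairwise disjoint. By Lemma~\ref{lem:full}(3), the path $e_2\cup e_3$ is full. Applying powers of $R$, we see that every $e_{2j}\cup e_{2j+1}$ is full.

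In particular, $e_0\sim e_1$ and $e_2\sim e_3$, and $G$ contains $\sigma_2^{-1}\sigma_3$ and $\sigma_1\sigma_0^{-1}$. Apply the first of these elements to the first equivalence and the second to the second. By \eqref{eq:half},
\[
e_0\sim\sigma_2^{-1}(e_1)=\sigma_1(e_2)\sim e_3.
\]
So $e_0,\ldots,e_3$ are equivalent, and powers of $R$ show that all the $e_i$ are equivalent. Lemma~\ref{lem:full}(2) gives $M'\le G$. The pair $(\gamma,f_1(\gamma))$ is admissible, so Lemma~\ref{lem:criterion} applies to $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Two involutions generate a dihedral group, so $\crank(f)\ge3$. Since $d(f)\le h$, Lemma~\ref{lem:obstruction} gives $\crank(f)\ge(g+1)/h$. This proves the lower bound.

For the upper bound, recall that every involution of quotient genus $h$ is conjugate to $f$. If $g\ge4$ and $3h\le g$, then $F>h$, and Lemma~\ref{lem:large} provides $\lceil(g+1)/h\rceil$ generating conjugates. If $g\ge12$ and $3h>g$, then $F\le h$, and Lemma~\ref{lem:middle} or Lemma~\ref{lem:small} provides three. Hence
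\[
\crank(f)=\max\Bigl\{3,\Bigl\lceil\frac{g+1}{h}\Bigr\rceil\Bigr\}.\qedhere
\]
\end{proof}

\section*{Declaration on the use of AI}
The proofs and the text of this paper were produced by an AI system.

\begin{thebibliography}{99}

\bibitem{Survey}
T.~Altun\"oz, M.~Pamuk and O.~Y{\i}ld{\i}z, \emph{Minimal generation of mapping class groups: a survey of the orientable case}, arXiv:2511.16840.

\bibitem{BF}
T.~E. Brendle and B.~Farb, \emph{Every mapping class group is generated by 6 involutions}, J. Algebra \textbf{278} (2004), 187--198.

\bibitem{FM}
B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton Math. Ser. 49, Princeton University Press, 2012.

\bibitem{GuoSun}
Q.~Guo and D.~Sun, \emph{The involution rank of $\MCG(\Sigma_3)$ is four}, arXiv:2610.22774.

\bibitem{HK}
W.~J. Harvey and M.~Korkmaz, \emph{Homomorphisms from mapping class groups}, Bull. London Math. Soc. \textbf{37} (2005), 275--284.

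\bibitem{Humphries}
S.~P. Humphries, \emph{Generators for the mapping class group}, Topology of Low-Dimensional Manifolds, Lecture Notes in Math. 722, Springer, 1979, 44--47.

\bibitem{Korkmaz}
M.~Korkmaz, \emph{Mapping class group is generated by three involutions}, arXiv:1904.08156.

\bibitem{LanierThesis}
J.~Lanier, \emph{Small torsion generating sets for mapping class groups}, Ph.D. thesis, Georgia Institute of Technology, 2020.

\bibitem{LM}
J.~Lanier and D.~Margalit, \emph{Normal generators for mapping class groups are abundant}, arXiv:1805.03666.

\bibitem{Margalit}
D.~Margalit, \emph{Problems, questions, and conjectures about mapping class groups}, arXiv:1806.08773.

\bibitem{MS}
D.~Margalit and S.~Schleimer, \emph{Dehn twists have roots}, Geom. Topol. \textbf{13} (2009), 1495--1497.

\bibitem{MR}
D.~McCullough and K.~Rajeevsarathy, \emph{Roots of Dehn twists}, Geom. Dedicata \textbf{151} (2011), 397--409.

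\bibitem{Nielsen}
J.~Nielsen, \emph{Die Struktur periodischer Transformationen von Fl\"achen}, Danske Vid. Selsk. Mat.-Fys. Medd. \textbf{15} (1937), 1--77.

\bibitem{Scott}
L.~L. Scott, \emph{Matrices and cohomology}, Ann. of Math. (2) \textbf{105} (1977), 473--492.

\bibitem{Sergiescu}
V.~Sergiescu, \emph{Graphes planaires et pr\'esentations des groupes de tresses}, Math. Z. \textbf{214} (1993), 477--490.

\bibitem{Yildiz}
O.~Y{\i}ld{\i}z, \emph{Generating the mapping class group by three involutions}, arXiv:2002.09151.

\end{thebibliography}

\end{document}
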